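\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\e{\mathrm{e}}
\newcommand\dd{\mathrm{d}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\title{A direct approach\\ to the asymptotic profile of\\ growth-fragmentation equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bertoin and Watson showed that a suitably rescaled growth-fragmentation
semigroup converges to an explicit profile, under a condition on the return
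times of an auxiliary Markov process. They constructed a martingale, used it
to change the measure, and appealed to ergodic theory for the new process. We
give a short proof which needs none of these steps. The Feynman--Kac formula
is split at the visits to a single point, and the profile is read off from a
$2\times2$ determinant. The one limit theorem involved, an elementary case of
the renewal theorem, is proved in full. The assumptions are unchanged, and the
convergence is obtained for a larger class of test functions.
\end{abstract}

\section{Introduction}
\label{s:intro}

Consider a population of particles in which a particle of mass $x>0$ grows at
speed $c(x)$ and breaks up at rate $K(x)$, producing fragments of mass $y<x$
with intensity $k(x,y)$. When no mass is lost in a break-up, we have
$xK(x)=\int_0^x yk(x,y)\,\dd y$. The concentration $u_t$ of particles then obeys
the growth-fragmentation equation
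$\frac{\dd}{\dd t}\ip{u_t}{f}=\ip{u_t}{\mathcal Af}$, where the brackets denote
integration and
\[
  \mathcal Af(x)=c(x)f'(x)+\int_0^x f(y)k(x,y)\,\dd y-K(x)f(x).
\]
Its solutions are described by the semigroup $(T_t)_{t\ge0}$ generated by
$\mathcal A$, and one would like to know when $\e^{-\rho t}T_t$ has a non-trivial
limit for some $\rho\in\RR$. We refer to Perthame \cite{Per} for the biological
background and for the analytic theory.

Bertoin and Watson \cite{BW} answered this question for growth rates which are
at most linear and fragmentation rates which are bounded. Their starting point
is the Feynman--Kac formula
\begin{equation}\label{e:fk}
  T_tf(x)=x\,\EE_x\Bigl(\mathcal E_t\frac{f(X_t)}{X_t}\Bigr),
  \qquad
  \mathcal E_t\coloneqq\exp\Bigl(\int_0^t\frac{c(X_s)}{X_s}\,\dd s\Bigr),
\end{equation}
in which $X$ is a piecewise deterministic Markov process, described in the next
section. Write $H(y)\coloneqq\inf\{t>0:X_t=y\}$, fix $x_0>0$, and put
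\[
  L_{x,y}(q)\coloneqq\EE_x\bigl(\e^{-qH(y)}\mathcal E_{H(y)},\,H(y)<\infty\bigr),
  \qquad
  \rho\coloneqq\inf\{q\in\RR:L_{x_0,x_0}(q)<1\}.
\]
Their main result \cite[Theorem 5.3]{BW} has two hypotheses. The first is that
\begin{equation}\label{e:H1}
  L_{x_0,x_0}(\rho)=1,
\end{equation}
and the second, which concerns the right-derivative of $L_{y,y}$, is that
\begin{equation}\label{e:H2}
  m(y)\coloneqq-L'_{y,y}(\rho)
  =\EE_y\bigl(H(y)\e^{-\rho H(y)}\mathcal E_{H(y)},\,H(y)<\infty\bigr)<\infty
  \quad\text{for some }y>0.
\end{equation}
With the notation
\begin{equation}\label{e:nu}
  \ell(x)\coloneqq L_{x,x_0}(\rho),\qquad
  \bar\ell(x)\coloneqq x\ell(x),\qquad
  \nu(\dd y)\coloneqq\frac{\dd y}{c(y)\bar\ell(y)m(y)},
\end{equation}
the conclusion is that, for all $x>0$ and all continuous $f$ with compact support,
\begin{equation}\label{e:lim}
  \lim_{t\to\infty}\e^{-\rho t}T_tf(x)=\bar\ell(x)\ip{\nu}{f}.
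\end{equation}

The proof in \cite{BW} establishes that $\ell$ is continuous and that
$\e^{-\rho t}\mathcal E_t\ell(X_t)$ is a martingale. This martingale defines a
second Markov process, which is shown to be positive recurrent. Its stationary
density is identified by a uniqueness argument and a further continuity
property, and \eqref{e:lim} is then deduced from an ergodic theorem. Bertoin
\cite{Ber} later proved, by a similar change of measure, that the hypotheses
are also necessary, and Cavalli \cite{Cav} carried the martingale method over
to other growth rates. Other probabilistic approaches \cite{CGY,VW} give
exponential convergence under Lyapunov-type conditions; rates of convergence
will not concern us here.

Our aim is to prove \eqref{e:lim} by working with $X$ alone. We need no
martingale, no second process, no invariant measure and no continuity of $\ell$.
The argument rests on two observations. First, the contribution to
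\eqref{e:fk} of paths which have not yet returned to $x_0$ is bounded by the
tail of the weighted return time, and this bound makes the renewal theorem
elementary. Second, the weighted number $N(y)$ of visits to $y$ before the
return to $x_0$ satisfies
\[
  N(y)\,\ell(y)\,m(y)=m(x_0),
\]
as one sees by writing a $2\times2$ determinant in two ways. This identity
produces the formula for $\nu$ at once.

The tools are classical. Renewal at a single state is the basis of the theory
of nonnegative matrices and kernels in Vere-Jones \cite{VJ} and Nummelin
\cite{Num}; for Perron--Frobenius eigenvectors expressed through weighted
excursions, see also \cite{CD,GD}. From \cite{BW} we take the formula
\eqref{e:fk}, the summation of geometric series over excursions (Proposition 3.1
there) and the counting of visits to a level (Corollary 5.2). A renewal
decomposition also appears in the proof of their Proposition 3.3, for one
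special test function in the case $L_{x,x}(q)<1$. No result of these works is
assumed below.

Section~\ref{s:fk} sets out the assumptions and checks \eqref{e:fk}.
The identity for $N$ is derived in Section~\ref{s:exc}, and the renewal lemma in
Section~\ref{s:ren}. They are combined in Section~\ref{s:main} to give
Theorem~\ref{T}, which contains \eqref{e:lim}.

\section{The Feynman--Kac formula and return times}
\label{s:fk}

We begin by describing the setting. As in \cite{BW}, the function
$c\colon(0,\infty)\to(0,\infty)$ is continuous, and
\[
  \underline c(x)\coloneqq\frac{c(x)}x
  \quad\text{and}\quad
  K(x)=\int_0^x\bar k(x,y)\,\dd y
  \quad\text{are bounded, where }\bar k(x,y)\coloneqq\frac yx k(x,y).
\]
The kernel $k$ is nonnegative and measurable. (It is also assumed in \cite{BW}
that $x\mapsto\bar k(x,\cdot)$ is continuous in $L^1$, but we shall not use this.)
Because $\underline c$ is bounded,
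\[
  \tau(x)\coloneqq\int_1^x\frac{\dd y}{c(y)}
\]
is a $\mathcal C^1$-diffeomorphism from $(0,\infty)$ onto $\RR$, and the flow with
velocity $c$ is given by $\phi_t(x)=\tau^{-1}(\tau(x)+t)$.

The process $X$, whose law from $x$ is denoted by $\PP_x$, moves along this flow.
When at $x$, it jumps at rate $K(x)$ to a point chosen with density
$\bar k(x,\cdot)/K(x)$. It is a right-continuous strong Markov process
\cite{Dav}. In a bounded time interval it makes finitely many jumps and
increases strictly between them, so it visits any given point finitely often.
Our last standing assumption, again from \cite{BW}, is irreducibility:
$\PP_x(H(y)<\infty)>0$ for all $x,y>0$.

Let $g$ be a bounded Borel function and $f(x)=xg(x)$. In terms of
$v_t(x)=T_tf(x)/x$, the equation $\partial_tT_tf=\mathcal AT_tf$ reads
$\partial_tv_t=cv_t'+(\underline c-K)v_t+\int\bar k(\cdot,y)v_t(y)\,\dd y$.
As usual, it is understood in the form integrated along the flow,
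\begin{equation}\label{e:mild}
  v_t(x)=w_t(x)g(\phi_t(x))
  +\int_0^tw_s(x)\int\bar k(\phi_s(x),y)\,v_{t-s}(y)\,\dd y\,\dd s,
\end{equation}
where $w_t(x)\coloneqq\exp\int_0^t(\underline c-K)(\phi_s(x))\,\dd s$.

\begin{lemma}\label{L:fk}
The function $v_t(x)=\EE_x(\mathcal E_tg(X_t))$ is the only solution of
\eqref{e:mild} which is bounded on $[0,t_0]\times(0,\infty)$ for every $t_0$.
In other words, \eqref{e:fk} holds.
\end{lemma}

\begin{proof}
This function is bounded by $\e^{t\|\underline c\|_\infty}\|g\|_\infty$, and
conditioning on the first jump of $X$ gives \eqref{e:mild}. Since $K$ and
$\underline c$ are bounded, uniqueness follows from Gronwall's lemma.
\end{proof}

Thus $T_t$ is the semigroup studied in \cite{BW}. We use \eqref{e:fk} to define
$T_tf$ whenever the expectation makes sense. The next lemma excludes periodic
behaviour.

\begin{lemma}\label{L:ac}
If $B\subset(0,\infty)$ is a Borel set of Lebesgue measure zero, then
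$\PP_{x_0}(H(x_0)\in B)=0$.
\end{lemma}

\begin{proof}
Let $J_1<J_2<\cdots$ be the jump times of $X$. A return to $x_0$ requires at
least one jump, and if $J_n$ is the last jump time in $(0,H(x_0)]$, then
\[
  H(x_0)=J_n+\tau(x_0)-\tau(X_{J_n}).
\]
Given $J_n<\infty$ and the path before $J_n$, the variable $X_{J_n}$ has a density,
and hence so does $\tau(X_{J_n})$. For each $n$, the right-hand side therefore
lies in $B$ with probability zero.
\end{proof}

\section{Excursions between two points}
\label{s:exc}

From now on we assume \eqref{e:H1}, and abbreviate $H\coloneqq H(x_0)$ and
$W_t\coloneqq\e^{-\rho t}\mathcal E_t$. The weight $W$ is multiplicative, a fact
we use in every application of the Markov property. In this section we compute
the weighted number of visits to $y$ during an excursion from $x_0$,
\[
  N(y)\coloneqq\EE_{x_0}\Bigl(\sum_{0<t<H:\ X_t=y}W_t\Bigr).
\]
Excursions with $H=\infty$ are included. Note that $\ell(x_0)=1$, and that $m(y)$,
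defined by the expectation in \eqref{e:H2}, belongs to $(0,\infty]$.

\begin{lemma}\label{L:two}
For every $y\ne x_0$, the numbers $\ell(y)$ and $N(y)$ are positive and finite,
$L_{y,y}(\rho)=1$, and
\begin{equation}\label{e:key}
  N(y)\,\ell(y)\,m(y)=m(x_0).
\end{equation}
In particular, if $m$ is finite at one point, then it is finite everywhere.
\end{lemma}

\begin{proof}
Let $\sigma\coloneqq H(x_0)\wedge H(y)$. For $q\ge\rho$, consider the matrix
\[
  \begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}
  \coloneqq
  \Bigl(\EE_i\bigl(\e^{-q\sigma}\mathcal E_\sigma,\ \sigma<\infty,\
  X_\sigma=j\bigr)\Bigr)_{i,j\in\{x_0,y\}},
\]
whose first row and column correspond to $x_0$. Irreducibility and the strong
Markov property give $\beta,\gamma>0$. Splitting an excursion from either point
at its visits to the other, we find
\[
  L_{x_0,x_0}(q)=\alpha+\beta\gamma\sum_{n\ge0}\delta^n,
  \qquad
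  L_{y,y}(q)=\delta+\beta\gamma\sum_{n\ge0}\alpha^n.
\]
Since $L_{x_0,x_0}(q)\le1$, the first equality forces $\beta,\gamma<\infty$ and
$\alpha,\delta<1$. Hence
\begin{equation}\label{e:det}
  (1-\delta)\bigl(1-L_{x_0,x_0}(q)\bigr)
  =(1-\alpha)(1-\delta)-\beta\gamma
  =(1-\alpha)\bigl(1-L_{y,y}(q)\bigr).
\end{equation}
At $q=\rho$ this shows that $L_{y,y}(\rho)=1$ and
$\beta\gamma=(1-\alpha)(1-\delta)$. Still at $q=\rho$, the same splitting gives
\[
  \ell(y)=\frac{\gamma}{1-\delta},\qquad
  N(y)=\frac{\beta}{1-\delta},\qquad\text{so that}\qquad
  N(y)\ell(y)=\frac{1-\alpha}{1-\delta}.
\]
Finally, divide \eqref{e:det} by $q-\rho$ and let $q\downarrow\rho$. By monotone
convergence, $(1-\delta)m(x_0)=(1-\alpha)m(y)$, where $\alpha$ and $\delta$ are
taken at $\rho$ and both sides may be infinite. This is \eqref{e:key}.
\end{proof}

\section{A renewal lemma}
\label{s:ren}

We shall need the following special case of the key renewal theorem for
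absolutely continuous laws; see \cite[Chapter VI]{Asm} for the general theory.
The statement is well known, and we prove it so that nothing is left to an
outside limit theorem. The proof combines the idea of studying the upper limit,
from Erd\H{o}s, Feller and Pollard \cite{EFP}, with a minorisation in the manner
of Doeblin. Functions on $[0,\infty)$ are extended by zero to the negative
half-line, and $F*z(t)\coloneqq\int z(t-s)\,F(\dd s)$.

\begin{lemma}\label{L:ren}
Let $F$ be an absolutely continuous probability measure on $(0,\infty)$ with mean
$\mu<\infty$, and let $G(t)\coloneqq F((t,\infty))$ for $t\ge0$. If $z$ is a Borel
function with $|z|\le G$, then $Z\coloneqq\sum_{n\ge0}F^{*n}*z$ satisfies
\[
  |Z|\le1\qquad\text{and}\qquad
  \lim_{t\to\infty}Z(t)=\frac1\mu\int_0^\infty z(s)\,\dd s.
\]
\end{lemma}

\begin{proof}
If $(S_n)$ is a random walk from $0$ with step law $F$, then
$F^{*n}*G(t)=\PP(S_n\le t<S_{n+1})$. Summing these probabilities, we obtain
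$|Z|\le1$ and, for each $n$,
\begin{equation}\label{e:iter}
  |Z(t)-F^{*n}*Z(t)|\le\PP(S_n>t)\longrightarrow0\qquad\text{as }t\to\infty.
\end{equation}
Moreover, integrating the identity $Z-F*Z=z$ over $[0,t]$ gives
\begin{equation}\label{e:cons}
  \int_0^\infty Z(t-s)G(s)\,\dd s=\int_0^tz(s)\,\dd s.
\end{equation}

Fix $A>0$ and set $\mu_A\coloneqq\int_0^AG(s)\,\dd s$. Let $p$ be the minimum of $1$
and the density of $F$. As $p$ is bounded, integrable and not null, $p*p$ is
continuous and is positive on some open interval $I$. Then $p^{*2j}$ is continuous
and is positive on $jI$, an interval which is longer than $A$ when $j$ is large.
So there exist $n$, $a$ and $\varepsilon>0$ such that the density of $F^{*n}$ is at
least $\varepsilon$ on $[a,a+A]$. Since $G\le1$, we may write
\[
  F^{*n}*Z(t)=\varepsilon\int_0^AZ(t-a-s)G(s)\,\dd s+R*Z(t),
\]
where $R$ is a nonnegative measure of mass $1-\varepsilon\mu_A$.

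Let $M\coloneqq\limsup_{t\to\infty}Z(t)$, and take upper limits in this equality.
We use \eqref{e:iter} on the left, \eqref{e:cons} and $|Z|\le1$ for the integral,
and Fatou's lemma for the last term, to get
\[
  M\le\varepsilon\Bigl(\int_0^\infty z(s)\,\dd s+\mu-\mu_A\Bigr)
  +(1-\varepsilon\mu_A)M.
\]
Here $\varepsilon$ cancels, and letting $A\to\infty$ leaves
$\mu M\le\int_0^\infty z(s)\,\dd s$. The same inequality for $-z$ completes the proof.
\end{proof}

\section{Applying regeneration to the semigroup}
\label{s:main}

It remains to put the pieces together. Recall the definitions in \eqref{e:nu}.

\begin{theorem}\label{T}
Assume \eqref{e:H1} and \eqref{e:H2}. Then $\ip{\nu}{\bar\ell}=1$, and
\[
  \lim_{t\to\infty}\e^{-\rho t}T_tf(x)=\bar\ell(x)\ip{\nu}{f}
\]
for every $x>0$ and every Borel function $f$ such that $f/\bar\ell$ is bounded.
This includes every continuous function with compact support.
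\end{theorem}

\begin{proof}
By linearity, we may suppose that $f(y)=yg(y)$ with $0\le g\le\ell$. Define
\[
  F_x(\dd t)\coloneqq\EE_x(W_H,\,H\in\dd t),\qquad
  z_x(t)\coloneqq\EE_x\bigl(W_tg(X_t),\,t<H\bigr),
\]
and drop the subscript when $x=x_0$. The measure $F_x$ on $(0,\infty)$ has total
mass $\ell(x)<\infty$. By Lemmas~\ref{L:ac} and~\ref{L:two}, $F$ is an absolutely
continuous probability measure with finite mean $m(x_0)$. The Markov property at
time $t$ gives
\begin{equation}\label{e:dom}
  0\le z_x(t)\le\EE_x\bigl(W_t\ell(X_t),\,t<H\bigr)
  =\EE_x(W_H,\,t<H<\infty)=F_x((t,\infty)).
\end{equation}

Now split the expectation in \eqref{e:fk} according to the number of visits to
$x_0$ during $(0,t]$. By the strong Markov property at these visits,
\[
  x^{-1}\e^{-\rho t}T_tf(x)=z_x(t)+F_x*Z(t),
  \qquad\text{where } Z\coloneqq\sum_{n\ge0}F^{*n}*z.
\]
The bound \eqref{e:dom} shows that $z_x(t)\to0$ and that Lemma~\ref{L:ren} applies
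to $Z$. By dominated convergence,
\begin{equation}\label{e:conv}
  \lim_{t\to\infty}\e^{-\rho t}T_tf(x)
  =\frac{\bar\ell(x)}{m(x_0)}\int_0^\infty z(t)\,\dd t.
\end{equation}
To evaluate the integral, substitute $y=X_t$, $\dd y=c(y)\,\dd t$ on each interval
between jumps. Tonelli's theorem and \eqref{e:key} then yield
\[
  \int_0^\infty z(t)\,\dd t
  =\EE_{x_0}\Bigl(\int_0^HW_tg(X_t)\,\dd t\Bigr)
  =\int_0^\infty g(y)\frac{N(y)}{c(y)}\,\dd y
  =m(x_0)\ip{\nu}{f}.
\]
Together with \eqref{e:conv}, this proves the convergence. When $g=\ell$, we have
$z(t)=F((t,\infty))$, whose integral is $m(x_0)$, and so $\ip{\nu}{\bar\ell}=1$.

For the last assertion, it suffices to bound $\ell$ from below on $[a,b]$ when
$0<a<x_0<b$. Consider only those paths from $y\in[a,b]$ which follow the flow
without jumping, up to $x_0$ if $y<x_0$ and up to $b$ otherwise. This takes a time
at most $\theta\coloneqq\tau(b)-\tau(a)$, and since $\mathcal E_t\ge1$, the Markov
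property gives
\[
  \ell(y)\ge\e^{-(|\rho|+\|K\|_\infty)\theta}\min\{1,\ell(b)\}>0.
  \qedhere
\]
\end{proof}

\end{document}
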